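\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\D}{\mathbf D}
\newcommand{\Dqc}{\mathbf D_{\mathsf{qc}}}
\newcommand{\R}{\mathbf R}
\newcommand{\Ll}{\mathbf L}
\newcommand{\Rf}{\mathbf Rf_*}
\newcommand{\Lf}{\mathbf Lf^*}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\SO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Countable sums and amplitude]{Countable direct sums and the amplitude of the twisted inverse image functor}
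\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a map of quasi-compact quasi-separated schemes, and $f^\times$ the right adjoint of $\mathbf Rf_*$. Lipman and Neeman proved that $f^\times$ respects direct sums iff $f$ is quasi-proper and of finite tor-dimension, iff $f$ is quasi-proper and $f^\times$ is bounded. We show that a single countable direct sum, depending only on $Y$, tests all direct sums. For noetherian schemes, boundedness can be replaced by the vanishing of one homology stalk at each closed point. For every $f$ the tor-dimension is at most the amplitude of $f^\times$, and this bound is optimal. Finally, we settle whether the theorem splits into two separate equivalences. One of them holds for all maps once tor-dimension is replaced by projective dimension; the failure of the other is equiconsistent with a weakly compact cardinal.
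\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Lipman and Neeman's paper \cite{LN} relates three finiteness conditions on a morphism of schemes. Our purpose is to weaken these conditions, to find the optimal bounds, and to determine which parts of the theorem hold on their own.

As in \cite{LN}, all schemes are quasi-compact and quasi-separated, and a \emph{map} is a morphism of such schemes. It need not be separated or of finite type. A \emph{sheaf} is a quasi-coherent module. We write $\Dqc(X)$ for the derived category of $\SO_X$-complexes with quasi-coherent homology, and $\D^{\le n}$, $\D^{\ge n}$ for its standard t-structure. Given $f\colon X\to Y$, the functor $\Rf\colon\Dqc(X)\to\Dqc(Y)$ has a right adjoint $f^\times$ (see \cite{N1}, \cite[\S1]{LN}). A triangulated functor is \emph{bounded} if, for some $n$, it takes $\D^{\le0}$ into $\D^{\le n}$ and $\D^{\ge0}$ into $\D^{\ge-n}$.

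The map $f$ is \emph{quasi-perfect} if $f^\times$ respects all direct sums, \emph{quasi-proper} if $\Rf$ preserves pseudo-coherence, and \emph{perfect} if it is pseudo-coherent and of finite tor-dimension. Theorem 1.2 of \cite{LN} asserts that
\begin{equation}\tag{LN}\label{LN}
\begin{aligned}
f\text{ is quasi-perfect}
&\iff f\text{ is quasi-proper and of finite tor-dimension}\\
&\iff f\text{ is quasi-proper and }f^\times\text{ is bounded},
\end{aligned}
\end{equation}
and that a pseudo-coherent map is perfect iff $f^\times$ is bounded.

Since then, quasi-perfection has been placed in a tensor-triangulated setting \cite{BDS}, and local criteria for it have been found for proper maps of noetherian algebraic spaces \cite{DLM}. Neeman \cite{N2} showed that a separated $f$ has finite tor-dimension if $\Rf$ takes perfect complexes to complexes of bounded-below tor-amplitude. Sanders \cite{Sa} has reproved and augmented Lipman's result that quasi-properness means properness for separated finite-type maps of noetherian schemes. The results below go in another direction: they ask how little one needs to know about $f^\times$.

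\begin{thm}\label{onesum}
Every scheme $Y$ carries a sheaf $G$ such that, for all maps $f\colon X\to Y$, these four conditions are equivalent.

{\rm(i)} $f$ is quasi-perfect.

{\rm(ii)} $f^\times$ respects countable direct sums.

{\rm(iii)} $f^\times$ respects the sum of the one family consisting of countably many copies of each of $G, G[1], G[2],\dots$.

{\rm(iv)} The complex $f^\times G$ is bounded above, and $f^\times$ respects the sum of countably many copies of $G$.
\end{thm}

Call a family of complexes \emph{bounded below} if it lies in a single $\D^{\ge n}$. When $f$ is quasi-proper, $f^\times$ respects the sum of every such family (see \S5). So (iv) cuts each half of the last condition in \eqref{LN} down to one instance. The sheaf $G$ is large, but it does not depend on $X$ or $f$. No set-theoretic hypothesis is needed, although the proof has to deal with measurable cardinals.

For noetherian schemes, boundedness can be weakened much further. For $y\in Y$, regard the residue field $k(y)$ as a sheaf on $Y$ by direct image.

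\begin{thm}\label{onestalk}
Let $f\colon X\to Y$ be any map of noetherian schemes, $x$ a closed point of $X$, and $y=f(x)$. Then $\SO_{X,x}$ has finite flat dimension over $\SO_{Y,y}$ iff
\[
H^n\bigl(f^\times k(y)\bigr)_x=0\quad\text{for one integer }n\ge0.
\]
If $f$ is quasi-proper \textup(resp.\ of finite type\textup), then it is quasi-perfect \textup(resp.\ perfect\textup) iff such an $n$ exists for each closed point $x$.
\end{thm}

The map $\Spec k\to\Spec k[\varepsilon]/(\varepsilon^2)$ shows that $n=-1$ cannot be allowed.

Next we make the theorem quantitative. For $X\ne\emptyset$, let $b$, $c$, $d$ be the least integers (or $\infty$) such that
\[
f^\times\D^{\le0}\subset\D^{\le b},\qquad
f^\times\D^{\ge0}\subset\D^{\ge-c},\qquad
\Lf\D^{\ge0}\subset\D^{\ge-d}.
\]
Thus $d$ is the tor-dimension of $f$, and we call $b+c$ the \emph{amplitude} of $f^\times$. By adjunction, $c$ is also least with $\Rf\D^{\le0}\subset\D^{\le c}$; so it is finite.

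\begin{thm}\label{amplitude}
{\rm(a)} For every map, $d\le b+c$.

{\rm(b)} If $f$ is separated and quasi-perfect, then $b\le d$. If $f$ is separated and perfect and $Y$ is affine, then $b\le d+1$.

{\rm(c)} Every triple of integers with $c,d\ge0$ and $d-c\le b\le d$ \textup(resp.\ $d-c\le b\le d+1$\textup) comes from a projective \textup(resp.\ quasi-projective\textup) perfect map to an affine space.
\end{thm}

Part (a) is the optimal form of \cite[Thm.\,3.1]{LN}, which says that $d$ is finite when $b$ is. It shows, for example, that $f$ is flat whenever a translate of $f^\times$ is t-exact.

By Theorem~\ref{onesum}, $f$ is quasi-perfect iff $f^\times$ is bounded and respects sums of bounded-below families. The ideal explanation of \eqref{LN} would therefore be a pair of equivalences, valid for all maps:
\begin{align}
f^\times\text{ is bounded}&\iff f\text{ has finite tor-dimension};\tag{A}\label{A}\\
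f^\times\text{ respects sums of bounded-below families}&\iff f\text{ is quasi-proper}.\tag{B}\label{B}
\end{align}

\begin{thm}\label{halves}
{\rm(a)} Statement \eqref{A} holds if $Y$ is noetherian and finite-dimensional. It fails for a flat map of regular noetherian schemes, and for a finitely presentable closed immersion. With projective dimension in place of tor-dimension, it holds for all maps.

{\rm(b)} Statement \eqref{B} holds if $Y$ is noetherian. It holds for all maps if no cardinal is weakly compact in the constructible universe $L$. If there is a weakly compact cardinal, then it fails for a finitely presentable closed immersion of finite tor-dimension.
\end{thm}

So \emph{the failure of \eqref{B} is equiconsistent, over ZFC, with the existence of a weakly compact cardinal.}

Theorem~\ref{halves}(a) is the easiest of these results. It is derived in \S2 from \cite{LN} and classical facts about projective dimension. Theorem~\ref{amplitude} is proved in \S3. Theorem~\ref{onestalk} is proved in \S4, with the help of a rigidity theorem of Christensen, Iyengar and Marley \cite{CIM}; we do not treat its non-noetherian analogue. In \S5, Theorems~\ref{onesum} and~\ref{halves}(b) are deduced from two theorems on modules, whose proofs occupy \S6. The closest precedent for those two is Strebel's criterion \cite{St}, which assumes finite projective dimension and commutation of $\Ext$ with direct sums of arbitrary size.

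\section{Maps of finite projective dimension}

We begin with the tools to be used. The compact objects of $\Dqc(X)$ are the perfect complexes, and one of them generates \cite[Thm.\,3.1.1]{BB}. Fix such a generator $S$. Besides its main theorem, we take three facts from \cite{LN}.

\begin{itemize}
\item[(F1)] $f$ is quasi-perfect iff $\Rf S$ is perfect, and quasi-proper iff $\Rf S$ is pseudo-coherent. If $f$ is quasi-perfect, then $f^\times F\cong f^\times\SO_Y\Lt\Lf F$, and $f^\times$ commutes with open base change (Prop.\,2.1, Cor.\,4.3.2, Thm.\,2.7).
\item[(F2)] $E\in\Dqc(X)$ is bounded above iff $\Hom(S,E[n])=0$ for all $n\gg0$ (Lemma~3.2, Thm.\,4.2).
\item[(F3)] For each pseudo-coherent $E$ and each $m$, there is a morphism from a perfect complex to $E$ whose cone is in $\D^{\le m}$ (Thm.\,4.1).
\end{itemize}

The functor $\Rf$ is bounded, respects direct sums, and satisfies the projection formula and flat base change \cite[\S3.9]{Lp}. Let $u\colon Y'\to Y$ be a flat monomorphism, and let $v\colon X'\to X$, $g\colon X'\to Y'$ be the projections from $X'=X\times_YY'$. Passing to right adjoints in $u^*\Rf\cong\R g_*v^*$ gives $f^\times\R u_*\cong\R v_*g^\times$. Since $X'\times_XX'=X'$, flat base change also gives $v^*\R v_*\cong\mathrm{id}$. Hence
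\begin{equation}\label{restrict}
g^\times\cong v^*f^\times\R u_*.
\end{equation}
Let $[-,-]$ be the internal Hom of $\Dqc(X)$. For a quasi-compact open $j\colon V\hookrightarrow X$,
\begin{equation}\label{inthom}
[\R j_*\SO_V,\,f^\times F]\cong\R j_*(fj)^\times F,
\end{equation}
because both sides represent $E\mapsto\Hom(\Rf\R j_*j^*E,F)$.

We identify $\Dqc(\Spec A)$ with $\D(A)$. For an $A$-module $N$, set $N^\vee:=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. Then $A^\vee$ is an injective cogenerator, and
\begin{equation}\label{character}
\Ext^j_A(C,N^\vee)\cong H^{-j}(C\Lt_AN)^\vee\qquad(C\in\D(A)).
\end{equation}

A \emph{chart} for $f$ is a pair of affine opens $\Spec B\subset X$, $\Spec A\subset Y$ such that $f$ takes the first into the second. We say that $f$ has \emph{finite projective dimension} if (ii) below holds.

\begin{prop}\label{criterion}
These conditions on a map $f\colon X\to Y$ are equivalent.

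{\rm(i)} $f^\times$ is bounded.

{\rm(ii)} $\pd_AB<\infty$ for every chart.

{\rm(iii)} $X$ is covered by charts with $\pd_AB<\infty$.
\end{prop}

The implication (i)$\Rightarrow$(ii) is implicit in the proof of \cite[Thm.\,3.1]{LN}.

\begin{proof}
For $h\colon\Spec B\to\Spec A$ we have $h^\times=\R\Hom_A(B,-)$, which is bounded iff $\pd_AB<\infty$. Also, an open immersion $j$ is perfect, so $j^\times$ is bounded.

(i)$\Rightarrow$(ii). Given a chart, write $fj=uh$ with $j$ and $u$ the inclusions. As $\R u_*$ is fully faithful, $u^\times\R u_*\cong\mathrm{id}$. So $h^\times\cong h^\times u^\times\R u_*\cong j^\times f^\times\R u_*$ is bounded.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $V_1,\dots,V_n\subset X$ be the sources of finitely many such charts covering $X$. If a quasi-compact open $U$ lies in one $V_i$, then $(f|_U)^\times$ is a composite of three bounded functors. If $U=U_1\cup U_2$, apply $[-,(f|_U)^\times F]$ to the Mayer--Vietoris triangle of $\SO_U$. By \eqref{inthom}, boundedness for $U_1$, $U_2$ and $U_1\cap U_2$ implies boundedness for $U$. Now use induction on the number of $V_i$ needed to cover $U$.
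\end{proof}

Over a noetherian ring $A$ of finite dimension,
\begin{equation}\label{JRG}
\text{every module of finite flat dimension has projective dimension}\le\dim A,
\end{equation}
by \cite[Prop.\,6]{J} and \cite[II, 3.2.6]{RG}. This gives:

\begin{cor}\label{findim}
If $Y$ is noetherian and finite-dimensional, then \eqref{A} holds for every map to $Y$.
\end{cor}

The next two examples complete the proof of Theorem~\ref{halves}(a).

\begin{exs}\label{examples}
(a) Let $A$ be Nagata's regular noetherian domain of infinite dimension \cite[Appendix, Example 1]{Na}, constructed over a field of cardinality $\aleph_\omega$, and let $K$ be its fraction field. The local rings of $A$ and their residue fields all have cardinality $\aleph_\omega$. Osofsky \cite{O2} proved that if a regular local ring of dimension $m\ge1$ and its residue field have the same cardinality, at least $\aleph_{m-1}$, then its fraction field has projective dimension $m$. Hence $\pd_AK=\infty$, and $f^\times$ is unbounded for the flat map $f\colon\Spec K\to\Spec A$.

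(b) Let $\kappa$ be an infinite regular cardinal. Order the group $\bigoplus_{\alpha<\kappa}\mathbb Z\epsilon_\alpha$ by the sign of the first nonzero coordinate. Let $(V,\fm)$ be a valuation domain with this value group, and let $t_\alpha\in V$ have value $\epsilon_\alpha$. Then $\fm$ is the union of the strictly increasing chain $(t_\alpha V)_{\alpha<\kappa}$, so it needs $\kappa$ generators; and $\fm^2=\fm$. Put $A:=V[T]/(\fm T)$, and let
\[
f_\kappa\colon\Spec V\to\Spec A
\]
be the closed immersion defined by $T$. There is an exact sequence of $A$-modules
\begin{equation}\label{fourterm}
0\to\fm\to A\xrightarrow{\,T\,}A\to V\to0.
\end{equation}
As a $V$-module, $A$ is the sum of $V$ and copies of $V/\fm$, so $\fm\otimes_VA=\fm$. Thus the $A$-module $\fm$ is the direct limit of a $\kappa$-indexed system of free modules of rank one. It is flat and not finitely generated. So $f_\kappa$ has tor-dimension $\le2$ and is not quasi-proper.

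Since $\fm$ is $A$-flat and $\fm\otimes_AV=\fm$, we have $\pd_A\fm\ge\pd_V\fm$. In a valuation domain, an ideal of finite projective dimension is generated by $\aleph_n$ elements for some finite $n$ \cite{O1}. Hence $f_\kappa^\times$ is unbounded when $\kappa>\aleph_\omega$.
\end{exs}

\section{The amplitude of $f^\times$ bounds the tor-dimension}

We deduce Theorem~\ref{amplitude} from two lemmas, and prove the lemmas afterwards. The first is known in a stronger form \cite[\S9.6.1]{Lu}.

\begin{lem}\label{connective}
Every nonzero sheaf $F$ on a scheme $X$ receives a nonzero morphism from a perfect complex in $\D^{\le0}$.
\end{lem}

\begin{lem}\label{cech}
Let $f\colon X\to\Spec A$ be separated, $M\in\D(A)$ and $n\in\mathbb Z$. If $\Ext^j_A(B,M)=0$ for all $j>n$ and all affine opens $\Spec B\subset X$, then $f^\times M\in\D^{\le n}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{amplitude}]
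(a) We may assume $b<\infty$, so that $d<\infty$ by Proposition~\ref{criterion}. Choose a chart $\Spec B\to W=\Spec A$ and an $A$-module $N$ with $\Phi(N):=\Tor_d^A(B,N)\ne0$. Let $u\colon W\hookrightarrow Y$ be the inclusion.

We first arrange that $\R u_*N^\vee$ is a sheaf. The functor $\Phi$ is left exact and commutes with localization. So for $a\in A$, either $\Phi(N[1/a])\ne0$, or $a$ kills a nonzero element of $\Phi(N)$, in which case $\Phi(\ker(a\colon N\to N))\ne0$. Cover $Y$ by finitely many affine opens $W_i$, and write each $W\cap W_i$ as a finite union of sets $\Spec A[1/a]$. Treating these elements $a$ in turn, we may assume that each acts on $N$ either bijectively or as zero. Let $A'$ be obtained from $A$ by inverting those of the first kind and killing the rest. The preimage of each $W_i$ in $\Spec A'$ is empty or everything, so $\Spec A'\to Y$ is affine. Since $N^\vee$ is an $A'$-module, $\R u_*N^\vee$ is indeed a sheaf.

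Let $g\colon X'=f^{-1}W\to W$ be the induced map. By \eqref{restrict}, $g^\times N^\vee\in\D^{\le b}$. The lowest nonzero homology of $\Ll g^*N$ is in degree $-d$. So Lemma~\ref{connective} gives a perfect $P\in\D^{\le0}$ on $X'$, with dual $P^*$, such that
\[
0\ne\Hom(P,\Ll g^*N[-d])\cong H^{-d}(\R g_*P^*\Lt_AN).
\]
By \eqref{character} and adjunction,
\[
0\ne\Ext^d_A(\R g_*P^*,N^\vee)\cong H^d\,\R g_*(P\Lt g^\times N^\vee).
\]
The complex $P\Lt g^\times N^\vee$ is in $\D^{\le b}$. It extends to an object of $\D^{\le b}$ on $X$, by direct image and truncation, so $\R g_*$ takes it into $\D^{\le b+c}$. Therefore $d\le b+c$.

(b) Let $f$ be separated and quasi-perfect. By (F1), $b$ is the top homology degree of $\omega:=f^\times\SO_Y$, and we may assume $Y=\Spec A$. Put $M:=A^{\vee\vee}$. The natural map $A\to M$ is a pure monomorphism, so $H^b(f^\times M)\cong H^b(\omega)\otimes_AM$ is nonzero. For each affine open $\Spec B\subset X$ and each $j>d$, we have $\Ext_A^j(B,M)=\Tor_j^A(B,A^\vee)^\vee=0$. Lemma~\ref{cech} gives $b\le d$.

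Now let $f\colon X\to\Spec A$ be separated and perfect, and $\Spec B\subset X$ an affine open. Then $B$ has a resolution by finite free modules over a polynomial ring $A[T_1,\dots,T_r]$, hence by countably generated free $A$-modules. The $d$-th syzygy is flat and countably presented, so it has projective dimension $\le1$ \cite[I, 3.2]{La}. Thus $\pd_AB\le d+1$, and Lemma~\ref{cech} gives $b\le d+1$.

(c) Let $Z=\Spec k[t]$ be a line in $Y=\mathbb A_k^{d+1}=\Spec A$. For $f\colon\mathbb P^e_Z\to Y$ we have $f^\times\SO_Y\cong\SO(-e-1)[e-d]$, so the invariants $(b,c,d)$ are $(d-e,e,d)$. For $Z\setminus\{0\}\to Y$ they are $(d+1,0,d)$, by (b) and because
\[
\Ext_A^{d+1}(k[t,t^{-1}],A)\cong\Ext^1_{k[t]}(k[t,t^{-1}],k[t])\cong k[[t]]/k[t]\ne0.
\]
Each invariant of a disjoint union is the maximum of its values on the parts. So $\mathbb P^c_Z\sqcup\mathbb P^e_Z$ $(0\le e\le c)$ and $\mathbb P^c_Z\sqcup(Z\setminus\{0\})$ realize all the triples.
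\end{proof}

\begin{proof}[Proof of Lemma~\ref{connective}]
By \cite[Thm.\,C.9]{TT} there is an affine map $\pi\colon X\to X_0$ with $X_0$ noetherian. The nonzero sheaf $\pi_*F$ has a nonzero coherent subsheaf $F_0$. By (F3) there is a perfect $P_0\in\D^{\le0}$ and a morphism $P_0\to F_0$ which is surjective on $H^0$. The composite $P_0\to\pi_*F=\R\pi_*F$ is nonzero, and hence so is its adjoint $\Ll\pi^*P_0\to F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cech}]
The \v Cech resolution for a finite affine open cover exhibits $\SO_X$ as an iterated extension of complexes $j_*\SO_V[-p]$, with $p\ge0$ and $j\colon V=\Spec B\hookrightarrow X$ an affine open. Each $j$ is an affine map, because $X$ is separated. Apply $[-,f^\times M]$. By \eqref{inthom}, $f^\times M$ is an iterated extension of the complexes $j_*\R\Hom_A(B,M)[p]$, and these are in $\D^{\le n}$.
\end{proof}

\section{One vanishing stalk implies finite tor-dimension}

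Two results on a noetherian local ring $(A,\fm,k)$ will be needed.

\begin{itemize}
\item[(R1)] Let $J$ be an $A$-complex with $H^j_\fm(J)=0$ for all $j>n$. If $\Ext_A^n(k,J)=0$, then $\Ext_A^j(k,J)=0$ for all $j\ge n$ \cite[Prop.\,3.2]{CIM}.
\item[(R2)] If $A\to B$ is a local homomorphism of noetherian local rings and $\Tor_j^A(B,k)=0$ for $j\gg0$, then $B$ has finite flat dimension over $A$ \cite[Prop.\,5.5]{AF}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{onestalk}]
For the first assertion, \eqref{restrict} allows us to assume that $Y=\Spec A$ with $(A,\fm,k)$ local and $y$ its closed point. Put $B:=\SO_{X,x}$. Let $I$ be the injective hull of $k$, and $\Omega:=f^\times I$. For $F\in\Dqc(X)$, adjunction gives
\begin{equation}\label{Omega}
\Hom(F,\Omega[j])\cong\Hom_A(H^{-j}(X,F),I).
\end{equation}
This vanishes when $F$ is a sheaf and $j>0$. Since $X$ is noetherian and $\Omega$ is bounded below, $\Omega$ is therefore represented by a bounded complex of quasi-coherent injective $\SO_X$-modules in degrees $\le0$. Its stalk $J$ at $x$ is a bounded complex of injective $B$-modules in degrees $\le0$. (See \cite[I, 7.6 and II, 7.17--7.20]{H}.)

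We have $k\cong\R\Hom_A(k,I)$. Adjunction and the projection formula then give $f^\times k\cong[\Lf k,\Omega]$. As $\Lf k$ is pseudo-coherent and $\Omega$ is bounded below, this internal Hom is the usual $\R\mathcal Hom$, and it commutes with taking stalks. Hence
\begin{equation}\label{stalk}
E:=(f^\times k)_x\cong\R\Hom_B(B\Lt_Ak,\,J)\cong\R\Hom_A(k,J).
\end{equation}
If $B$ has finite flat dimension over $A$, then $E$ is bounded, and a suitable $n$ exists.

Conversely, let $H^n(E)=0$ with $n\ge0$. The complex $\R\Gamma_\fm J\cong\Gamma_{\fm B}J$ is in $\D^{\le0}$. So (R1) and \eqref{stalk} show that $E$ is bounded above. Let $K$ be the Koszul complex on a set of generators of the maximal ideal of $B$, and put $M:=K\otimes_B(B\Lt_Ak)$. The homology modules of $M$ have finite length over $B$, and $\R\Hom_B(M,J)\cong\Hom_B(K,E)$ is bounded above.

Because $x$ is closed, a $B$-module $N$ of finite length is a coherent sheaf on $X$ supported at $x$, and $\Ext_B^j(N,J)\cong\Hom(N,\Omega[j])$. By \eqref{Omega}, this is $\Hom_A(N,I)$ for $j=0$ and zero otherwise. Consequently
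\[
H^j\R\Hom_B(M,J)\cong\Hom_A(H^{-j}M,I).
\]
Since $I$ is a cogenerator, $H^{-j}M=0$ for $j\gg0$. For a $B$-complex $C$ and $t\in B$, the module $H^{-j}(C)/tH^{-j}(C)$ embeds in $H^{-j}$ of the cone of $t\colon C\to C$. Applying this and Nakayama's lemma once for each generator, we get $\Tor_j^A(B,k)=0$ for $j\gg0$. By (R2), the first assertion is proved.

Return to a general noetherian $Y$. In the second assertion the condition is necessary, since perfect and quasi-perfect maps have finite tor-dimension. Suppose it holds. Every $z\in X$ specializes to a closed point, so $\SO_{X,z}$ has finite flat dimension over $\SO_{Y,f(z)}$. We use twice that a bounded complex with coherent homology on a noetherian scheme is perfect if all its stalks are.

Let $f$ be quasi-proper. By \eqref{JRG}, its base change to any $\Spec\SO_{Y,y}$ has tor-dimension $\le\dim\SO_{Y,y}$. By the projection formula, the stalks of $\Rf S$ have finite tor-dimension. So $\Rf S$ is perfect, and $f$ is quasi-perfect by (F1).

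Let $f$ be of finite type. Working locally, embed $X$ as a closed subscheme of a smooth $Y$-scheme $Z$. For $z\in X$, the complex $\SO_{X,z}\Lt_{\SO_{Y,f(z)}}k(f(z))$ is bounded, and the fiber of $Z$ through $z$ is regular. Hence $\SO_{X,z}\Lt_{\SO_{Z,z}}k(z)$ is bounded. So $\SO_X$ is a perfect $\SO_Z$-module, and $f$ is perfect.
\end{proof}

\section{Countable direct sums}

Let $A$ be a commutative ring and $C\in\D^-(A)$. For a family $(N_i)$ of $A$-modules, the natural maps
\[
\textstyle\bigoplus_i\Ext_A^j(C,N_i)\to\Ext_A^j(C,\bigoplus_iN_i)\qquad(j\in\mathbb Z)
\]
are injective. Say that $C$ \emph{respects} the family if they are all bijective.

\begin{thm}\label{countable}
Let $\lambda$ be an infinite cardinal. If $C\in\D^-(A)$ respects every countable family of modules of cardinality $\le\lambda$, then it respects every family of at most $\lambda$ such modules. In particular, if $C$ respects all countable families of modules, then it respects all families.
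\end{thm}

Now put $\mu:=\max(|A|,\aleph_0)$ and $\lambda:=2^{\mu^+}$. Let $\cM$ be the class of $A$-modules of cardinality $\le\lambda$. Let $G_A$ be the direct sum of a set of representatives of the isomorphism classes in $\cM$.

\begin{thm}\label{finiteness}
Let $C\in\D^-(A)$ respect the family of countably many copies of $G_A$.

{\rm(a)} If $\Ext_A^j(C,G_A)=0$ for $j\gg0$, then $C$ is perfect.

{\rm(b)} If $A$ is noetherian, or if no cardinal is weakly compact in $L$, then $C$ is pseudo-coherent.
\end{thm}

We postpone the proofs to \S6, and first draw the geometric conclusions.

Cover $Y$ by finitely many affine opens $u_i\colon\Spec A_i\hookrightarrow Y$. The sheaf in Theorem~\ref{onesum} is the finite sum
\[
G:=\bigoplus_{i,q}R^qu_{i*}G_{A_i}.
\]
Given $f\colon X\to Y$, put $C_i:=u_i^*\Rf S\in\D^-(A_i)$. For any $A_i$-module $N$,
\begin{equation}\label{transfer}
\Ext^j_{A_i}(C_i,N)\cong\Hom(S,f^\times\R u_{i*}N[j]).
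\end{equation}

\begin{lem}\label{reduction}
If $f^\times$ respects the sum of countably many copies of $G$, then each $C_i$ respects countably many copies of $G_{A_i}$. If $f^\times G$ is bounded above, then $\Ext^j_{A_i}(C_i,G_{A_i})=0$ for $j\gg0$.
\end{lem}

\begin{proof}
Each of the two hypotheses on $G$ defines a thick subcategory of $\Dqc(Y)$. The bounded complex $\R u_{i*}G_{A_i}$ lies in every thick subcategory containing $G$, since its homology sheaves are summands of $G$. Now use \eqref{transfer}. The first claim follows because $S$ is compact and $\R u_{i*}$ respects sums, and the second follows from (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesum}]
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

(iii)$\Rightarrow$(iv). If the sum of a family is respected, then so is the sum of any subfamily. This gives the second half of (iv), and shows that $f^\times$ respects $\bigoplus_{n\ge0}G[n]$. The map from this sum to the product $\prod_{n\ge0}G[n]$ in $\Dqc(Y)$ is an isomorphism, since $\Hom(P,G[n])=0$ for $P$ perfect and $n\gg0$. As a right adjoint, $f^\times$ respects products. Hence
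\[
\bigoplus_{n\ge0}\Hom(S,f^\times G[n])\to\prod_{n\ge0}\Hom(S,f^\times G[n])
\]
is bijective. So almost all the terms vanish, and $f^\times G$ is bounded above by (F2).

(iv)$\Rightarrow$(i). By Lemma~\ref{reduction} and Theorem~\ref{finiteness}(a), each $C_i$ is perfect. So $\Rf S$ is perfect, and (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{halves}\textup{(b)}]
The implication $\Leftarrow$ in \eqref{B} always holds (cf.\ \cite[(4.7.6)]{Lp}). Indeed, let $\Rf S$ be pseudo-coherent. For any $j$ and $n$, (F3) gives a perfect $P$ such that $\Hom(\Rf S,-[j])\cong\Hom(P,-[j])$ on $\D^{\ge n}$. So $\Hom(S,f^\times(-)[j])$ respects sums in $\D^{\ge n}$ for every $j$, and therefore $f^\times$ does.

If $Y$ is noetherian, or no cardinal is weakly compact in $L$, the converse follows from Lemma~\ref{reduction}, Theorem~\ref{finiteness}(b) and (F1).

Finally, let $\kappa$ be weakly compact. Then $\kappa$ is regular, and every coloring of the $(j+1)$-element subsets of $\kappa$ with countably many colors is constant on the subsets of some unbounded $H\subset\kappa$ \cite[Thm.\,7.8]{K}. The map $f_\kappa$ of Example~\ref{examples}(b) has finite tor-dimension and is not quasi-proper. We show that $f_\kappa^\times=\R\Hom_A(V,-)$ respects sums of bounded-below families.

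For any unbounded $H\subset\kappa$, the module $\fm$ is the direct limit over $H$ of free $A$-modules of rank one. The standard resolution of this limit is free, with basis in degree $j$ the $(j+1)$-element subsets of $H$. The resolution for $H$ is a subcomplex of that for $\kappa$, and the inclusion lifts the identity of $\fm$.

Thus a class in $\Ext_A^j(\fm,\bigoplus_{i\in\mathbb N}N_i)$ is represented by a cocycle which assigns an element of $\bigoplus N_i$ to each $(j+1)$-element subset of $\kappa$. Color each subset by the support of that element, a finite subset of $\mathbb N$. Restricting to an unbounded $H$ on which the color is constant, we see that the class comes from a finite subsum.

So $\fm$ respects all countable families, and by Theorem~\ref{countable} all families. By \eqref{fourterm}, the same is true of $V$. For complexes $E\in\D^{\ge n}$, the group $\Ext_A^j(V,E)$ depends only on $\tau_{\le j}E$. Induction on the number of homology degrees, with the five lemma, now extends the conclusion to bounded-below families of complexes.
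\end{proof}

\section{Proofs of Theorems 5.1 and 5.2}

Three lemmas are involved. We state them, derive the two theorems, and then return to the lemmas.

Let $N=(N_\alpha)_{\alpha<\kappa}$ be a family of modules. The modules $N_{<\beta}:=\bigoplus_{\alpha<\beta}N_\alpha$ $(\beta<\kappa)$ form an inverse system under the projections. Its standard cochain complex is
\[
K^s(N):=\prod_{\beta_0<\dots<\beta_s<\kappa}N_{<\beta_0},
\]
with differential
\[
(\partial z)(\beta_0,\dots,\beta_{s+1})=\sum_{i=0}^{s+1}(-1)^iz(\beta_0,\dots,\widehat{\beta_i},\dots,\beta_{s+1}),
\]
where the term $i=0$ is projected to $N_{<\beta_0}$.

\begin{lem}\label{measurable}
If the uncountable cardinal $\kappa$ carries a $\kappa$-complete nonprincipal ultrafilter, then $K^\bullet(N)$ is a resolution of $\bigoplus_{\alpha<\kappa}N_\alpha$.
\end{lem}

\begin{lem}\label{top}
Let $\cT\subset\D^-(A)$ be a triangulated subcategory containing $A$. Suppose that for each $C\in\cT\cap\D^{\le0}$, every quotient of $H^0(C)$ which lies in $\cM$ is finitely generated. Then every object of $\cT$ is pseudo-coherent.
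\end{lem}

\begin{lem}\label{coherent}
Let $\kappa$ be an uncountable regular cardinal which is not weakly compact in $L$. Then there are finite sets $e_\beta(\alpha)\subset\kappa$ $(\alpha<\beta<\kappa)$ with these properties.

{\rm(1)} If $\beta<\beta'$, then $e_\beta(\alpha)=e_{\beta'}(\alpha)$ for all but finitely many $\alpha<\beta$.

{\rm(2)} There are no finite sets $h(\alpha)\subset\kappa$ $(\alpha<\kappa)$ such that, for every $\beta$, one has $e_\beta(\alpha)\subset h(\alpha)$ for all but finitely many $\alpha<\beta$.
\end{lem}

Lemma~\ref{measurable} is a relative of the vanishing theorems of Bergfalk and Lambie-Hanson \cite{BL} for the cohomology of large cardinals. Lemma~\ref{coherent} adapts Todor\v cevi\'c's walks on ordinals \cite{T}, whose cohomological meaning is also explained in \cite{BL}. The extraction of an ultrafilter in the next proof follows the method of \L o\'s and Eda \cite[Ch.\,III]{EM}.

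\begin{proof}[Proof of Theorem~\ref{countable}]
Suppose not. Among the families of modules of cardinality $\le\lambda$ which $C$ does not respect, choose $N=(N_\alpha)_{\alpha<\kappa}$ with the cardinal $\kappa$ least. Then $\aleph_0<\kappa\le\lambda$. For $\xi\in\Ext^j(C,\bigoplus N_\alpha)$ and $J\subset\kappa$, let $\xi_J$ be the image of $\xi$ under the idempotent projecting onto $\bigoplus_{\alpha\in J}N_\alpha$. These partial sums have cardinality $\le\lambda$, so minimality of $\kappa$ gives:

\smallskip
\noindent$(*)$ \emph{If $J$ is the disjoint union of fewer than $\kappa$ sets $J_i$, then only finitely many $\xi_{J_i}$ are nonzero, and their sum is $\xi_J$.}
\smallskip

Take $\xi$ outside the image of $\bigoplus\Ext^j(C,N_\alpha)$. By $(*)$ for countable $J$, only finitely many $\xi_{\{\alpha\}}$ are nonzero. After subtracting these, we have $\xi\ne0$ and $\xi_{\{\alpha\}}=0$ for all $\alpha$.

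Call $J$ \emph{large} if $\xi_J\ne0$. Supersets of large sets are large, and by $(*)$ there is no infinite sequence of disjoint large sets. So some large $J$ is not the union of two disjoint large sets. Let $\cU$ consist of the subsets of $\kappa$ whose intersection with $J$ is large. In any partition of $\kappa$ into fewer than $\kappa$ parts, at least one part is in $\cU$, by $(*)$, and at most one, by the choice of $J$. Hence $\cU$ is a $\kappa$-complete ultrafilter. It contains no singleton.

Lemma~\ref{measurable} now applies. As $C$ is bounded above, there is a convergent spectral sequence
\[
E_1^{s,t}=\Ext^t(C,K^s(N))\Longrightarrow\textstyle\Ext^{s+t}(C,\bigoplus N_\alpha).
\]
By minimality of $\kappa$, the row $E_1^{\bullet,t}$ is $K^\bullet$ of the family $(\Ext^t(C,N_\alpha))_{\alpha<\kappa}$. By Lemma~\ref{measurable} again, $E_2^{s,t}=0$ for $s>0$. So the edge map
\[
\textstyle\Ext^j(C,\bigoplus N_\alpha)\to\prod_{\beta<\kappa}\Ext^j(C,N_{<\beta})
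\]
is injective. But it kills $\xi$, by $(*)$ for the partition of each $\beta<\kappa$ into singletons. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finiteness}]
In each of (a) and (b), the complexes satisfying the hypotheses form a triangulated subcategory $\cT$ containing $A$. A countable family in $\cM$ is a termwise summand of the constant family $G_A$. So by Theorem~\ref{countable}, \emph{every object of $\cT$ respects all families of at most $\lambda$ members of $\cM$.}

We verify the hypothesis of Lemma~\ref{top}. Let $C\in\cT\cap\D^{\le0}$, put $M:=H^0(C)$, and let $M'\in\cM$ be a quotient of $M$. On modules, $\Ext^0(C,-)=\Hom(M,-)$.

(a) We use dimension shifting, in the manner of \cite{St}. Consider direct systems $N=(N_\alpha)$ in $\cM$, over directed sets of cardinality $\le\lambda$, and the maps
\[
\theta_N^j\colon\varinjlim\Ext^j(C,N_\alpha)\to\Ext^j(C,\varinjlim N_\alpha).
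\]
We claim that they are all bijective. For $j$ large, independently of $N$, both sides vanish. Each system fits into an exact sequence $0\to N'\to F\to N\to0$ of such systems, with $F_\alpha:=\bigoplus_{\beta\le\alpha}N_\beta$. The maps $\theta_F^j$ are bijective, both sides being $\bigoplus_\beta\Ext^j(C,N_\beta)$. Suppose $\theta^{j+1}$ is bijective for all systems. The long exact sequence shows first that $\theta_N^j$ is surjective for every $N$. In particular $\theta_{N'}^j$ is surjective, and then $\theta_N^j$ is injective. The claim follows by descending induction.

Apply it to the system $(M'/M'')$, where $M''$ runs through the finitely generated submodules of $M'$. The limit is zero, so one of the projections $M\to M'/M''$ is zero. Thus $M'$ is finitely generated.

By Lemma~\ref{top}, every object of $\cT$ is pseudo-coherent. It also has finite tor-dimension, by \eqref{character}, since $(A/\mathfrak a)^\vee\in\cM$ for every ideal $\mathfrak a$. So it is perfect.

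(b) Suppose that $M'$ is not finitely generated.

When $A$ is noetherian the argument is classical (cf.\ \cite{R}). Take submodules $M_0\subsetneq M_1\subsetneq\cdots$ of $M'$, with union $M_\infty$, and nonzero maps $M_\infty/M_n\to A^\vee$. They define a map $M_\infty\to\bigoplus_nA^\vee$, which extends to $M'$ because the target is injective. The resulting map on $M$ has infinitely many nonzero components, a contradiction.

Now assume that no cardinal is weakly compact in $L$. Index a generating set of $M'$, of least cardinality, by that cardinal. The proper initial segments generate proper submodules. Passing to a cofinal subfamily, we write $M'$ as the union of an increasing chain $(M_\alpha)_{\alpha<\kappa}$ of proper submodules, with $\kappa\le\lambda$ infinite and regular. Let $\pi_\alpha\colon M\to Q_\alpha:=M'/M_\alpha$ be the projection. Each $\pi_\alpha$ is nonzero, and each element of $M$ is killed by $\pi_\alpha$ for all large $\alpha$. If $\kappa=\aleph_0$, the $\pi_\alpha$ define a map $M\to\bigoplus Q_\alpha$ with infinitely many nonzero components, which is impossible. So $\kappa$ is uncountable, and we may take $e_\beta(\alpha)$ as in Lemma~\ref{coherent}.

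Let $N_\alpha\in\cM$ be the direct sum of $\kappa$ copies of $Q_\alpha$. For $q\in Q_\alpha$ and finite $e\subset\kappa$, let $q\langle e\rangle\in N_\alpha$ have coordinate $q$ at the places in $e$, and $0$ elsewhere. Define
\[
\textstyle\psi\colon M\to\prod N_\alpha\big/\bigoplus N_\alpha
\]
as follows. Given $m$, choose $\beta$ with $\pi_\beta(m)=0$, and take the class of the element whose $\alpha$-th coordinate is $\pi_\alpha(m)\langle e_\beta(\alpha)\rangle$ for $\alpha<\beta$, and $0$ for $\alpha\ge\beta$. By \ref{coherent}(1) the class does not depend on $\beta$. It follows that $\psi$ is linear.

Since $C$ respects $(N_\alpha)$, the map $\Ext^1(C,\bigoplus N_\alpha)\to\Ext^1(C,\prod N_\alpha)$ is injective. So $\psi$ lifts to a map $(\phi_\alpha)\colon M\to\prod N_\alpha$. Since $C$ respects $\kappa$ copies of $Q_\alpha$, the image of $\phi_\alpha$ is supported in a finite set $h(\alpha)\subset\kappa$.

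Given $\beta$, choose $m$ with $\pi_\beta(m)\ne0$, and then $\beta'>\beta$ with $\pi_{\beta'}(m)=0$. For all but finitely many $\alpha<\beta$,
\[
\phi_\alpha(m)=\pi_\alpha(m)\langle e_{\beta'}(\alpha)\rangle=\pi_\alpha(m)\langle e_\beta(\alpha)\rangle.
\]
As $\pi_\alpha(m)\ne0$, this forces $e_\beta(\alpha)\subset h(\alpha)$, contrary to \ref{coherent}(2).

So in both cases $M'$ is finitely generated, and Lemma~\ref{top} gives (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{measurable}]
Let $\cU$ be the ultrafilter. It contains every final segment of $\kappa$, and $\kappa$ is regular. Write $H^s(N)$ for the homology of $K^\bullet(N)$. An element of $H^0(N)$ is an element of $\prod N_\alpha$ whose support is finite below each $\beta<\kappa$, and hence finite. So $H^0(N)=\bigoplus N_\alpha$, an exact functor of $N$.

Let $N^*$ be the family of ultrapowers $N_\alpha^\kappa/\cU$, which contains $N$ diagonally. Let $z\in K^s(N)$ be a cocycle, with $s>0$. Fix $\beta_0<\dots<\beta_{s-1}$. The support of $z(\beta_0,\dots,\beta_{s-1},\gamma)$ is one of the fewer than $\kappa$ finite subsets of $\beta_0$, so it is the same for $\cU$-almost all $\gamma$. Therefore the function $\gamma\mapsto z(\beta_0,\dots,\beta_{s-1},\gamma)$ defines an element $w(\beta_0,\dots,\beta_{s-1})$ of $\bigoplus_{\alpha<\beta_0}N^*_\alpha$. The identities $(\partial z)(\beta_0,\dots,\beta_s,\gamma)=0$ say that $\partial w=(-1)^sz$ in $K^s(N^*)$.

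Thus $H^s(N)\to H^s(N^*)$ is zero for $s>0$. As $K^\bullet$ is an exact functor, the connecting map $H^{s-1}(N^*/N)\to H^s(N)$ is onto. For $s=1$ it is zero, by exactness of $H^0$. Induction on $s$ gives $H^s(N)=0$ for all $s>0$ and all $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{top}]
Let $C\in\cT\cap\D^{\le0}$ and $M:=H^0(C)$. Suppose $|M|>\mu$. Choose $\mu^+$ distinct elements of $M$, and separate each pair of them by a map $M\to A^\vee$. Since $|A^\vee|\le2^\mu$, the image of the resulting map $M\to(A^\vee)^{\mu^+}$ is in $\cM$. It has more than $\mu$ elements, so it is not finitely generated, contrary to hypothesis.

Hence $M$ itself is in $\cM$, and so is finitely generated. Choose $A^r\to C$ surjective on $H^0$. The cone lies in $\cT\cap\D^{\le-1}$. Translating and repeating, we obtain for any object of $\cT$ and any $m$ a morphism from a perfect complex with cone in $\D^{\le m}$.
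\end{proof}

\begin{proof}[Proof of Lemma~\ref{coherent}]
By a theorem of R.~Jensen and Todor\v cevi\'c \cite[(1.10)]{T}, the hypothesis implies the principle $\square(\kappa)$. That is, there are closed unbounded sets $Z_\beta\subset\beta$, for the limit ordinals $\beta<\kappa$, such that:
\begin{itemize}
\item[(S1)] if $\delta<\beta$ is a limit point of $Z_\beta$, then $Z_\delta=Z_\beta\cap\delta$;
\item[(S2)] no closed unbounded $Z\subset\kappa$ has $Z\cap\delta=Z_\delta$ at all its limit points $\delta<\kappa$.
\end{itemize}
Define $e_\beta$ by recursion. Let $e_{\beta+1}$ extend $e_\beta$, with $e_{\beta+1}(\beta):=\emptyset$. If $\beta$ is a limit and $\alpha<\beta$, let $\gamma$ be the least element of $Z_\beta$ greater than $\alpha$, and put
\[
e_\beta(\alpha):=
\begin{cases}
e_\gamma(\alpha)\cup\{\gamma\}&\text{if }\alpha\in Z_\beta,\\
e_\gamma(\alpha)&\text{otherwise.}
\end{cases}
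\]

(1) We claim that for each limit ordinal $\delta\le\beta$, the functions $e_\beta$ and $e_\delta$ agree on a final segment of $\delta$. Use induction on $\beta$; only a limit $\beta>\delta$ needs attention. If $\delta$ is a limit point of $Z_\beta$, then the two definitions coincide below $\delta$, by (S1). Otherwise $e_\beta(\alpha)=e_\gamma(\alpha)$ for all sufficiently large $\alpha<\delta$, where $\gamma$ is the least element of $Z_\beta$ that is $\ge\delta$. The inductive hypothesis for $\gamma$ then proves the claim.

If $e_\beta$ and $e_{\beta'}$ differed along an increasing sequence of ordinals below $\beta$, the claim would fail at the supremum of that sequence. This proves (1).

(2) Suppose that $h$ exists. Let $D$ be the set of limit ordinals $\delta<\kappa$ such that $h(\alpha)\subset\delta$ for all $\alpha<\delta$. It is unbounded, since $\kappa$ is regular and uncountable. For each limit $\beta$, choose $\eta_\beta\in Z_\beta$ with $e_\beta(\alpha)\subset h(\alpha)$ whenever $\eta_\beta\le\alpha<\beta$.

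Any $\delta\in D$ with $\eta_\beta<\delta<\beta$ is a limit point of $Z_\beta$. For otherwise $Z_\beta\cap\delta$ has a largest element $\alpha\ge\eta_\beta$, and the next element $\gamma$ of $Z_\beta$ satisfies both $\gamma\ge\delta$ and $\gamma\in e_\beta(\alpha)\subset h(\alpha)\subset\delta$. So $Z_\delta=Z_\beta\cap\delta$.

By Fodor's lemma, $\eta_\beta$ takes one value $\eta$ for an unbounded set of $\beta$. It follows that $Z_\delta=Z_{\delta'}\cap\delta$ whenever $\delta<\delta'$ are in $D$ and exceed $\eta$. The union $Z$ of these sets $Z_\delta$ is closed and unbounded in $\kappa$. Each limit point $\zeta<\kappa$ of $Z$ is a limit point of one of them with $\delta>\zeta$, so $Z\cap\zeta=Z_\zeta$ by (S1). This contradicts (S2).
\end{proof}

\end{document}
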